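\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{slashed}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\title[A Short Proof of the Hadamard Property]{The Fermionic Projector in a Time-Dependent
External Potential: A Short Proof of the Hadamard Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bra}{\mathopen{<}}
\newcommand{\ket}{\mathclose{>}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pdd}{\slashed{\partial}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\V}{\mathscr{V}}
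\newcommand{\M}{\mathscr{M}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Sig}{\tilde{\mathscr{S}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Finster, Murro and R\"oken that the fermionic projector
in Minkowski space with a time-dependent external potential is of Hadamard form.
A shift in proper time shows that the fermionic signature operator is the mean of the incoming
and outgoing sign operators. Its spectral projections are therefore dominated by sums of incoming
and outgoing frequency projections, which are estimated by integration by parts in time.
The argument needs no smallness assumption, and the decay rate of the potential is replaced by
integrability in time.
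\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The fermionic projector selects a state of a massive Dirac field without the help of a time symmetry.
Finster and Reintjes~\cite{infinite} define it by splitting the solution space according to the sign of the
fermionic signature operator, which depends on all of space-time. To be of use in perturbation theory,
the state must have the Hadamard singularity structure, and this is not evident from the definition.
The main result of Finster, Murro and R\"oken~\cite{FMR} is that it does have this structure in Minkowski space with
a small external potential which decays for large times.

This paper gives a shorter proof under weaker hypotheses. We prove both the existence of the
signature operator and the Hadamard form, and no result of~\cite{FMR} is used.
We now state the theorems, explain the argument and compare it with earlier work.

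\subsubsection*{\bf The Mass Oscillation Property}
Let~$\M$ be Minkowski space, with signature~$(+,-,-,-)$ and points~$x=(t,\vec{x})$. We consider the equation
\beq \label{dirac}
(\Dir - m)\,\psi_m = 0\:, \qquad \Dir := i\Pdd + \B\:, \qquad m>0\:,
\eeq
where~$\B$ is a smooth $4\times 4$-matrix function on~$\M$ such that~$\gamma^0\B$ is Hermitian.
We write~$|\B(t)|_{C^k}$ for the supremum over~$\R^3$ of the matrix norms of~$\B(t,\cdot)$ and its spatial
derivatives of order at most~$k$. The scalar product and norm of~$L^2 := L^2(\R^3,\C^4)$
are~$\la \cdot,\cdot\ra$ and~$\|\cdot\|$. Two inner products play a role,
\[ (\psi_m|\phi_m)_m := 2\pi\,\la \psi_m(t), \phi_m(t)\ra \qquad\text{and}\qquad
\bra \psi|\phi\ket := \int_\R \la \psi(t), \gamma^0\phi(t)\ra\,dt\:. \]
The first is independent of~$t$ and makes the solutions of~\eqref{dirac} with data in~$L^2$ a
Hilbert space~$\Hil_m$. The second is indefinite, and in general it diverges on solutions.
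One therefore superposes different masses. Fix~$I=(m_L,m_R)$ with~$0<m_L<m_R<\infty$.
Let~$\Hil^\infty$ be the space of families~$\psi=(\psi_m)_{m\in I}$ of solutions whose data at~$t=0$
lie in~$C^\infty_0(\R^3\times I,\C^4)$, and put~$\p\psi := \int_I \psi_m\,dm$.
The {\em strong mass oscillation property} is the estimate
\beq \label{smop}
|\bra \p\psi|\p\phi\ket| \le c\int_I \|\psi_m\|_m\,\|\phi_m\|_m\,dm \qquad \text{for all } \psi,\phi\in\Hil^\infty .
\eeq
The {\em fermionic signature operators} are the bounded operators~$\Sig_m$ on~$\Hil_m$ for which
\beq \label{Sdef}
\bra \p\psi|\p\phi\ket = \int_I (\psi_m|\,\Sig_m\phi_m)_m\,dm \qquad \text{for all } \psi,\phi\in\Hil^\infty ,
\eeq
with an integrand which is continuous in~$m$. There is at most one such family, as one sees by
multiplying~$\psi$ by test functions of~$m$.

If~$|\B(t)|_{C^0}$ is integrable, every solution is asymptotic to free solutions as~$t\to\pm\infty$.
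Let~$E^\pm_\tin$ and~$E^\pm_\tout$ be the orthogonal projections in~$\Hil_m$ onto the solutions
which have positive or negative frequency in the far past and in the far future, respectively
(see Section~\ref{secmoller}).

\begin{Thm} \label{thmmop}
Suppose that
\beq \label{A}
\int_\R |\B(t)|_{C^1}\,dt<\infty\:.
\eeq
Then~$\p\psi\in L^2(\M)$ for every~$\psi\in\Hil^\infty$, the estimate~\eqref{smop} holds with~$c=1$, and
\beq \label{Sformula}
\Sig_m = E^+_\tout - E^-_\tin
= \tfrac12\big(E^+_\tin - E^-_\tin\big) + \tfrac12\big(E^+_\tout - E^-_\tout\big)\:.
\eeq
\end{Thm}

The idea is to multiply the families by~$e^{ism}$, which is a translation in Fock's proper time~\cite{fock}.
This does not change~$\bra\p\psi|\p\phi\ket$. As~$s\to+\infty$, however, it carries the positive
frequencies to the far future and the negative frequencies to the far past, where the dynamics is free.

\subsubsection*{\bf The Fermionic Projector and the Hadamard Form}
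Put~$\chi^+ := \chi_{[0,\infty)}$ and~$\chi^- := \chi_{(-\infty,0)}$, and let~$\tilde{k}_m$ be the causal
fundamental solution of~\eqref{dirac}. The {\em fermionic projector} is the operator
\[ P := -\chi^-(\Sig_m)\,\tilde{k}_m \::\: C^\infty_0(\M,\C^4)\to\Hil_m\:. \]
As in~\cite{FMR}, its distributional kernel is said to be of {\em Hadamard form} if
\beq \label{hadamard}
P(x,y) = \lim_{\varepsilon\searrow 0}\; i\Pdd_x \Big( \frac{U(x,y)}{\sigma_\varepsilon(x,y)}
+ V(x,y)\log\sigma_\varepsilon(x,y) + W(x,y)\Big)
\eeq
with smooth matrix functions~$U,V,W$ on~$\M\times\M$. Here
\[ \xi := x-y\:, \qquad \sigma_\varepsilon(x,y) := \xi^j\xi_j + i\varepsilon\,\xi^0\:, \]
and the logarithm is cut along~$[0,\infty)$.

\begin{Thm} \label{thmhadamard}
Suppose that~\eqref{A} holds and that
\beq \label{B}
\int_\R |\partial_t^p\B(t)|_{C^0}\,dt<\infty \qquad\text{for all } p\in\N\:.
\eeq
Then~$P(x,y)$ is of Hadamard form.
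\end{Thm}

In~\cite[Theorem~1.3]{FMR} the hypotheses are~\eqref{B} together with
\[ |\B(t)|_{C^2}\le \frac{c}{1+|t|^{2+\delta}} \quad\text{for some } c,\delta>0\:,
\qquad \int_\R |\B(t)|_{C^0}\,dt<\sqrt2-1\:. \]
The first of these implies~\eqref{A}, and we do not need the second. Thus
Theorems~\ref{thmmop} and~\ref{thmhadamard} contain~\cite[Theorems~1.2 and~1.3]{FMR}.

The main step is an operator inequality. By~\eqref{Sformula}, the spectrum of~$\Sig_m$
lies in~$[-1,1]$. On this interval~$\chi^\pm(\lambda)\le 1\pm\lambda$, and hence
\beq \label{key}
\chi^\pm(\Sig_m) \;\le\; 1\pm\Sig_m \;=\; E^\pm_\tin + E^\pm_\tout\:.
\eeq
The Hadamard property will follow from an {\em upper bound} for the norm of
$\chi^\pm(\Sig_m)\,\tilde{k}_m$ on oscillating test functions. By~\eqref{key}, it is enough to prove this bound
for~$E^\pm_\tin$ and~$E^\pm_\tout$, and there it comes from integration by parts.
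The spectral projections of~$\Sig_m$ are never computed, and it does not matter
whether~$\Sig_m$ has a gap at zero.

\subsubsection*{\bf Quantum Fields and Hadamard States}
The consequence for the quantized field is the same as in~\cite[Theorem~1.4]{FMR}.
For a test co-spinor~$g$, let~$g^* := \gamma^0 g^\dagger$ be the corresponding spinor.

\begin{Corollary} \label{corstate}
Assume~\eqref{A} and~\eqref{B}. On the algebra of smeared fields~$\Psi(g)$, $\Psi^*(f)$
with~$\{\Psi(g),\Psi^*(f)\}=\bra g^*|\tilde{k}_m f\ket$, all other anti-commutators being zero, there is a
pure quasi-free Hadamard state~$\omega$ with~$\omega(\Psi(g)\Psi^*(f)) = -\bra g^*|Pf\ket$.
\end{Corollary}

We close the introduction with the relation to earlier work. The argument of~\cite{FMR}, which is also
presented in the book~\cite{book}, obtains~\eqref{smop} from estimates of mass derivatives and
distributional products of Green's functions. It then treats the Hadamard form with a spectral gap,
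contour integrals, iterated commutators, a gluing construction and the propagation theorem of~\cite{SV}.
None of these steps occurs here; see also Remark~\ref{remgauge}. The Hadamard property has further been established
for a plane electromagnetic wave~\cite{planewave} and in de Sitter space-time~\cite{desitter}.

Several of our ingredients have precedents. If the M{\o}ller operators in~\eqref{Sformula} are written out
with Duhamel's formula, one obtains the expression in~\cite[Proposition~4.4]{FMR}. A similar mean
of asymptotic splittings occurs in the de Sitter example of~\cite[Section~6]{infinite}.
G\'erard and Stoskopf~\cite{GS} proved that in- and out-states of Dirac fields on asymptotically static
space-times are Hadamard states. They use a global pseudo-differential calculus and bounds on all spatial
derivatives of the coefficients, which~\eqref{A} and~\eqref{B} do not provide.
Trading time derivatives for powers of the energy in the Dyson series is a classical device
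in the external field problem; see Ruijsenaars~\cite{ruijsenaars}.
The reduction of the Hadamard condition to a norm estimate is due to Strohmaier, Verch and
Wollenberg~\cite{SVW} (see also~\cite{fewster}), and our two-case estimate adapts the familiar
argument for ground states~\cite{SVW, wrochna}. The final comparison of wave front sets goes back to
Radzikowski~\cite{radzikowski, SV}, and the appendix is Hadamard's construction~\cite{friedlander, BGP}.
What this paper adds is the proper time proof of~\eqref{Sformula}, the use of~\eqref{key}, and the
resulting elementary route to the theorem.

\section{Preliminaries}
\subsection{The Cauchy Problem and the Causal Fundamental Solution}
In Hamiltonian form, the equation~\eqref{dirac} reads
\[ i\partial_t\psi_m = \big(H_m+\V(t)\big)\psi_m\:, \qquad
H_m := -i\gamma^0\vec{\gamma}\cdot\nabla + \gamma^0 m\:, \qquad \V := -\gamma^0\B\:. \]
This is a symmetric hyperbolic system. For smooth data and sources it has a unique global smooth solution,
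which depends smoothly on parameters and propagates at most with the speed of light.
The time evolution~$\tilde{U}_m^{t,t'}$ from time~$t'$ to time~$t$ extends to a unitary operator on~$L^2$.

The causal fundamental solution is~$\tilde{k}_m = (\tilde{s}^\vee_m-\tilde{s}^\wedge_m)/(2\pi i)$,
where~$\tilde{s}^\vee_m$ is the advanced and~$\tilde{s}^\wedge_m$ the retarded Green's operator of~$\Dir-m$.
Duhamel's formula gives, for~$f\in C^\infty_0(\M,\C^4)$,
\beq \label{kformula}
(\tilde{k}_m f)(t) = \frac{1}{2\pi}\int_\R \tilde{U}_m^{t,\tau}\,\gamma^0 f(\tau)\,d\tau\:.
\eeq
Consequently, for all~$\psi_m\in\Hil_m$,
\beq \label{kprop}
(\psi_m|\tilde{k}_m f)_m = \bra\psi_m|f\ket\:, \qquad
\|\tilde{k}_m f\|_m\le\int_\R\|f(t)\|\,dt\:, \qquad \tilde{k}_m(\Dir-m)f=0\:.
\eeq

\subsection{The M{\o}ller Operators} \label{secmoller}
In momentum space, $H_m$ is a Hermitian matrix with eigenvalues~$\pm\omega$,
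where~$\omega := (|\vec{k}|^2+m^2)^{1/2}$. Let~$\Pi^\pm_m := \chi^\pm(H_m)$.
Spatially compact smooth solutions of~\eqref{dirac} satisfy
\beq \label{duhamel}
\frac{d}{dt}\,e^{itH_m}\psi_m(t) = -i\,e^{itH_m}\,\V(t)\,\psi_m(t)\:.
\eeq
Since~$|\B(t)|_{C^0}$ is integrable, it follows that the limits
\[ \Omega_\tout(t) := \lim_{\tau\to+\infty} e^{i\tau H_m}\,\tilde{U}_m^{t+\tau,t}\:, \qquad
\Omega_\tin(t) := \lim_{\tau\to-\infty} e^{i\tau H_m}\,\tilde{U}_m^{t+\tau,t} \]
exist in operator norm, uniformly in~$m$. In particular, they are unitary.
For~$\#\in\{\tin,\tout\}$ and any~$t$, the asymptotic data of~$\psi_m\in\Hil_m$ are
\beq \label{data}
\psi_m^\# := \lim_{\tau\to\mp\infty} e^{i\tau H_m}\psi_m(\tau) = e^{itH_m}\,\Omega_\#(t)\,\psi_m(t)\:,
\eeq
with the upper sign for~$\#=\tin$. The projections~$E^\pm_\#$ are defined by
\beq \label{Edef}
(\psi_m|E^\pm_\#\,\phi_m)_m = 2\pi\,\la\psi_m^\#,\Pi^\pm_m\phi_m^\#\ra\:,
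\qquad\text{so that}\qquad E^+_\#+E^-_\#=1\:.
\eeq

\section{Mass Oscillations in the Minkowski Vacuum}
We need one lemma on free waves. Let~$W^{1,2}\subset L^2$ be the first Sobolev space
and~$X := L^2(I,W^{1,2})$. For~$u\in X$ and~$s\in\R$, define a function on~$\M$ by
\[ (J^\pm_s u)(t) := \int_I e^{ism}\,e^{-itH_m}\,\Pi^\pm_m u_m\,dm\:. \]

\begin{Lemma} \label{lemmafree}
Let~$u,v\in X$.
\begin{itemize}
\item[(a)] $\|J^\pm_s u\|_{L^2(\M)}\le C\|u\|_X$, where~$C$ depends only on~$I$.
\item[(b)] $\bra J^+_s u|J^-_s v\ket=0$ and
$\bra J^\pm_s u|J^\pm_s v\ket = \pm2\pi\int_I\la u_m,\Pi^\pm_m v_m\ra\,dm$.
\item[(c)] For every~$\tau\in\R$, the $L^2$-norm of~$J^\pm_s u$ over the
half space~$\{\pm(t-\tau)<0\}$ tends to zero as~$s\to+\infty$.
\end{itemize}
\end{Lemma}
\begin{proof}
The unitary spatial Fourier transform of~$J^\pm_s u$ is
\beq \label{Ka}
(K^\pm_s a)(t,\vec{k}) := \int_I e^{i(sm\mp\omega t)}\,a(m,\vec{k})\,dm
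\qquad\text{with}\qquad a=\Pi^\pm_m\hat{u}_m\:.
\eeq
For fixed~$\vec{k}$, we substitute~$dm=(\omega/m)\,d\omega$ and apply Plancherel's theorem in~$t$.
For any $\C^4$-valued functions~$a,b$ with~$\sqrt{\omega}\,a,\sqrt{\omega}\,b\in L^2(I\times\R^3)$
and any constant matrix~$\Gamma$, this gives
\beq \label{plancherel}
\iint (K^\pm_s a)^\dagger\,\Gamma\,(K^\pm_s b)\,dt\,d^3k = 2\pi\iint \frac{\omega}{m}\;a^\dagger\,\Gamma\,b\;dm\,d^3k\:.
\eeq
The choice~$\Gamma=1$ proves~(a). From~$H_m\gamma^0+\gamma^0H_m=2m$ we
get~$\Pi^\pm_m\gamma^0\Pi^\pm_m=\pm(m/\omega)\,\Pi^\pm_m$, so the choice~$\Gamma=\gamma^0$
gives the second formula in~(b). The first holds because the two waves have disjoint time frequencies.

The norm in~\eqref{plancherel} does not depend on~$s$. By density, it thus suffices to prove~(c)
for~$K^\pm_s a$ with~$a\in C^\infty_0(I\times\R^3,\C^4)$. Write~$t=\tau\mp r$ with~$r>0$, and
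absorb~$e^{\mp i\omega\tau}$ into~$a$. The phase in~\eqref{Ka} becomes~$\theta=sm+\omega r$.
For~$s>0$, on the support of~$a$ we have
\[ \partial_m\theta = s+\frac{m}{\omega}\,r\ge c\,(s+r)\:, \qquad |\partial_m^2\theta|\le Cr\:. \]
One integration by parts in~$m$ gives~$|K^\pm_s a|\le C/(s+r)$. Since~$\vec{k}$ stays in a compact set,
the squared norm over~$\{r>0\}$ is~$O(1/s)$.
\end{proof}

\section{The Mass Oscillation Property with External Potential}
In this section we assume~\eqref{A}. For~$\psi\in\Hil^\infty$ and~$s\in\R$ we set
\[ \psi_{[s]} := \int_I e^{ism}\,\psi_m\,dm\:, \qquad n(\psi) := \sup_{m\in I}\|\psi_m(0)\|_{W^{1,2}}\:. \]

\begin{Prp} \label{prpescape}
The families~$\psi^\tin$ and~$\psi^\tout$ belong to~$X$, and
\begin{gather}
\|\psi_{[s]}\|_{L^2(\M)}\le C\,n(\psi) \qquad\text{for all } s\in\R\:, \label{L2bound} \\
\lim_{s\to+\infty}\big\|\psi_{[s]}-J^+_s\psi^\tout-J^-_s\psi^\tin\big\|_{L^2(\M)}=0\:. \label{escape}
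\end{gather}
\end{Prp}
\begin{proof}
Let~$w_m(t)$ denote the right side of~\eqref{duhamel}. The group~$e^{itH_m}$ is unitary on~$W^{1,2}$,
and the norm of~$\V(t)$ on this space is at most~$C|\B(t)|_{C^1}$. Gr\"onwall's lemma and~\eqref{A}
give~$\|\psi_m(t)\|_{W^{1,2}}\le C\,n(\psi)$ for all~$m$ and~$t$. Therefore
\beq \label{wbound}
\int_\R\|w(\tau)\|_X\,d\tau+\|\psi^\tin\|_X+\|\psi^\tout\|_X\le C\,n(\psi)\:.
\eeq
Integrating~\eqref{duhamel} from either end of the time axis, we have
\[ e^{itH_m}\psi_m(t) = \psi_m^\tout-\int_t^\infty w_m(\tau)\,d\tau
= \psi_m^\tin+\int_{-\infty}^t w_m(\tau)\,d\tau\:. \]
As in Feynman's boundary conditions~\cite{feynman}, we use one expression for each sign of the frequency:
we apply~$\Pi^+_m$ to the first and~$\Pi^-_m$ to the second. Adding, multiplying
by~$e^{ism}e^{-itH_m}$ and integrating over~$m$, we
find~$\psi_{[s]}=J^+_s\psi^\tout+J^-_s\psi^\tin+\rho_s$ with
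\[ \rho_s(t) = -\int_t^\infty\big(J^+_s w(\tau)\big)(t)\,d\tau+\int_{-\infty}^t\big(J^-_s w(\tau)\big)(t)\,d\tau\:. \]
By Minkowski's inequality,
\[ \|\rho_s\|_{L^2(\M)}\le\sum_\pm\int_\R\big\|J^\pm_s w(\tau)\big\|_{L^2(\{\pm(t-\tau)<0\})}\,d\tau\:. \]
By Lemma~\ref{lemmafree}, the integrand is at most~$C\|w(\tau)\|_X$ and tends to zero for each~$\tau$.
Now~\eqref{wbound} and dominated convergence give both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmop}]
The bound~\eqref{L2bound} at~$s=0$ shows that~$\p\psi\in L^2(\M)$. Applied to the
family~$(e^{ihm}-1-ihm)\psi_m$, it also shows that~$s\mapsto\psi_{[s]}$ is differentiable in~$L^2(\M)$, with
\[ \partial_s\psi_{[s]} = \int_I im\,e^{ism}\,\psi_m\,dm = i\Dir\psi_{[s]}\:. \]
Since~$\gamma^0\Dir$ equals~$i\partial_t$ plus a formally symmetric spatial operator, we obtain
\[ \frac{d}{ds}\,\bra\psi_{[s]}|\phi_{[s]}\ket
= \bra i\Dir\psi_{[s]}|\phi_{[s]}\ket+\bra\psi_{[s]}|i\Dir\phi_{[s]}\ket
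= -\int_\R\partial_t\la\psi_{[s]}(t),\phi_{[s]}(t)\ra\,dt\:. \]
The last integral vanishes, because both~$\la\psi_{[s]}(t),\phi_{[s]}(t)\ra$ and its derivative are integrable in~$t$.
Hence we may compute~$\bra\p\psi|\p\phi\ket$ in the limit~$s\to+\infty$.
By~\eqref{escape} and Lemma~\ref{lemmafree}\,(a),\,(b),
\[ \bra\p\psi|\p\phi\ket = 2\pi\int_I\Big(\la\psi_m^\tout,\Pi^+_m\phi_m^\tout\ra
-\la\psi_m^\tin,\Pi^-_m\phi_m^\tin\ra\Big)\,dm\:. \]
The integrand is continuous, since~$\Pi^\pm_m$ is norm continuous in~$m$ and the limits in~\eqref{data}
are uniform in~$m$. In view of~\eqref{Edef}, this proves~\eqref{Sdef} and~\eqref{Sformula}.
A difference of two orthogonal projections has norm at most one, so~\eqref{smop} holds with~$c=1$.
\end{proof}

\section{The Hadamard Form}
From now on the mass is fixed, and we write~$H$ and~$\Pi^\pm$ without the index. We assume~\eqref{A} and~\eqref{B}.

\subsection{A One-Sided Frequency Estimate}
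For~$k\in\R^4$ and a test spinor~$f$, put~$f_k(x) := e^{-ik_jx^j}f(x)$. We denote the Euclidean norm of~$k$
by~$|k|$ and introduce the closed cones
\[ \Cone^\pm := \{k\in\R^4 \::\: |\vec{k}|\le\pm2k^0\}\:, \qquad \Cone^+\cap\Cone^-=\{0\}\:. \]

\begin{Prp} \label{prpfreq}
For every~$f\in C^\infty_0(\M,\C^4)$ and~$N\in\N$ there is a constant~$C$ with
\[ \big\|\chi^\pm(\Sig_m)\,\tilde{k}_m f_k\big\|_m\le C\,(1+|k|)^{-N} \qquad\text{for all } k\notin\Cone^\pm . \]
\end{Prp}

The hypothesis~\eqref{B} enters only through the following lemma.

\begin{Lemma} \label{lemmasmooth}
The maps~$t\mapsto\Omega_\tin(t)$ and~$t\mapsto\Omega_\tout(t)$ are smooth in the operator norm.
\end{Lemma}
\begin{proof}
The function~$b_p(t) := \max_{0\le q\le p}|\partial_t^q\B(t)|_{C^0}$ has a finite integral~$c_p$ for every~$p$.
In particular, $t\mapsto\V(t)$ is smooth in the operator norm. Iterating~\eqref{duhamel} gives the Dyson series
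\[ \Omega_\tout(t) = \sum_{n=0}^\infty(-i)^n\int_{0<\tau_1<\cdots<\tau_n}A_t(\tau_n)\cdots A_t(\tau_1)\,d^n\tau\:,
\qquad A_t(\tau) := e^{i\tau H}\,\V(t+\tau)\,e^{-i\tau H} , \]
where the integrals are taken in the strong sense. The variable~$t$ occurs only in the potential.
The $p$-th $t$-derivative of the integrand is therefore a sum of~$n^p$ products, each of norm at
most~$\prod_j b_p(t+\tau_j)$. Its integral has norm at most~$n^p c_p^n/n!$, uniformly in~$t$.
By Fubini's theorem, each of these integrals is a primitive of the next one, and the bounds are summable
in~$n$. This proves the claim for~$\Omega_\tout$. For~$\Omega_\tin$, replace~$-i$ by~$i$ and
integrate over~$\tau_n<\cdots<\tau_1<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prpfreq}]
By~\eqref{kprop} the left side is bounded, so we may assume that~$|k|\ge1$. There are two cases.

First let~$|\vec{k}|>2|k^0|$. Then~$\slashed{k}^{-1}=\slashed{k}/(k^jk_j)$ has norm~$O(|k|^{-1})$.
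For every test spinor~$g$ we have~$(\Dir-m)g_k=(\slashed{k}g+(\Dir-m)g)_k$, and~$\tilde{k}_m$ annihilates the
left side. Choosing~$g=\slashed{k}^{-1}f$ and iterating, we get
\[ \tilde{k}_m f_k = \tilde{k}_m\Big(\big(-(\Dir-m)\,\slashed{k}^{-1}\big)^N f\Big)_k\:. \]
By~\eqref{kprop}, this has norm~$O(|k|^{-N})$.

In the remaining case, $\pm k^0<0$ and~$|k|\le\sqrt5\,|k^0|$. By~\eqref{key} and~\eqref{Edef},
\[ \big\|\chi^\pm(\Sig_m)\,\tilde{k}_m f_k\big\|_m^2
\le 2\pi\sum_{\#\in\{\tin,\tout\}}\big\|\Pi^\pm(\tilde{k}_m f_k)^\#\big\|^2 . \]
Moreover, \eqref{kformula} and~\eqref{data} give
\[ \Pi^\pm(\tilde{k}_m f_k)^\# = \frac{1}{2\pi}\int_\R e^{it(H-k^0)}\,\Pi^\pm h(t)\,dt\:,
\qquad h(t) := \Omega_\#(t)\,\gamma^0\,e^{i\vec{k}\cdot\vec{x}}f(t)\:. \]
By Lemma~\ref{lemmasmooth}, $h$ belongs to~$C^\infty_0(\R,L^2)$, and its support and the norms of its
derivatives are bounded independently of~$k$. On the range of~$\Pi^\pm$ we
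have~$\pm(H-k^0)\ge|k^0|$. Integrating by parts~$N$ times thus gives the
bound~$|k^0|^{-N}\int\|\partial_t^N h\|\,dt=O(|k|^{-N})$.
\end{proof}

\subsection{Proof of the Hadamard Form}
To identify the singular terms, we use the classical description of the causal fundamental solution.
It has no connection with the choice of a state, and its proof is included in Appendix~\ref{apphadamard}.

\begin{Lemma} \label{lemmaparam}
For any smooth potential there are smooth matrix functions~$U$ and~$V$ on~$\M\times\M$
such that~$\tilde{k}_m-(G^+-G^-)$ has a smooth kernel, where
\[ G^\pm := \lim_{\varepsilon\searrow0}\;i\Pdd_x\Big(\frac{U}{\sigma_{\mp\varepsilon}}+V\log\sigma_{\mp\varepsilon}\Big) . \]
\end{Lemma}

For a kernel~$K$ on~$\M\times\M$, let~$\Sigma(K)$ be the set of directions which occur in the
wave front set of some matrix entry at some point. We label by~$(k,l)\ne0$ the direction tested
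by~$e^{ik_jx^j-il_jy^j}$. Thus~$(k,l)\notin\Sigma(K)$ if, for all test spinors~$f$ and~$g$, the
function~$\bra f_{k'}|Kg_{l'}\ket$ decays rapidly in a conic neighborhood of~$(k,l)$.
The set~$\Sigma(K)$ is empty exactly when~$K$ is smooth, and it is not enlarged by differential
operators with smooth coefficients~\cite[Section~8.1]{hormander}.

\begin{proof}[Proof of Theorem~\ref{thmhadamard}]
Set~$P^\pm := \pm\chi^\pm(\Sig_m)\,\tilde{k}_m$, so that~$P^-=P$ and~$P^+-P^-=\tilde{k}_m$.
By~\eqref{kprop}, these operators have distributional kernels, and
\[ |\bra f_k|P^\pm g_l\ket|\le\big\|\chi^\pm(\Sig_m)\,\tilde{k}_m f_k\big\|_m\;
\big\|\chi^\pm(\Sig_m)\,\tilde{k}_m g_l\big\|_m\:. \]
Both factors are bounded. If~$k\notin\Cone^\pm$, then~$k'\notin\Cone^\pm$ and~$|k'|\ge c\,(|k'|+|l'|)$
in a conic neighborhood of~$(k,l)$, and the first factor decays rapidly there by
Proposition~\ref{prpfreq}. The same applies to the second factor if~$l\notin\Cone^\pm$. Hence
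\[ \Sigma(P^\pm)\subset\Cone^\pm\times\Cone^\pm . \]

The same inclusion holds for~$G^\pm$. Indeed, as distributions in~$\xi$, the limits
of~$1/\sigma_{\mp\varepsilon}$ and~$\log\sigma_{\mp\varepsilon}$ are the usual boundary values
of~$1/(z^jz_j)$ and~$\log(z^jz_j)$ from the tube where~$\mp\operatorname{Im}z$ is timelike and future-directed.
The wave front set of such a boundary value lies in the dual cone~\cite[Theorem~8.1.6]{hormander}.
As kernels depending on~$x-y$, they therefore have only singular directions~$(k,k)$ with~$|\vec{k}|\le\pm k^0$.

By Lemma~\ref{lemmaparam}, the kernels~$P^--G^-$ and~$P^+-G^+$ differ by a smooth function. It follows that
\[ \Sigma(P-G^-)\subset(\Cone^-\times\Cone^-)\cap(\Cone^+\times\Cone^+)=\{0\}\:, \]
so~$P-G^-$ is smooth. Finally, let~$W$ solve~$i\Pdd_xW=P-G^-$ with zero data at~$x^0=0$.
Then~$W$ is smooth in~$(x,y)$, and~\eqref{hadamard} holds.
\end{proof}

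\begin{Remark} \label{remgauge}
We have compared~$\chi^\pm(\Sig_m)$ only with the asymptotic frequency splittings.
The proof in~\cite{FMR} passes through the statement that~$\chi^\pm(\Sig_m)-\Pi^\pm$, acting on data at a
fixed time~$t_0$, has a smooth kernel~\cite[Theorem~5.1]{FMR}. This intermediate statement does not hold in
general. Take~$\B=\gamma^j(\partial_j\Lambda)$ with a small real function~$\Lambda\in C^\infty_0(\M)$.
The solutions are~$e^{i\Lambda}$ times free solutions, so that~$\chi^\pm(\Sig_m)=e^{i\Lambda}\Pi^\pm e^{-i\Lambda}$
at time~$t_0$. Off the diagonal, the difference has the kernel
\[ \big(e^{i\Lambda(t_0,\vec{x})-i\Lambda(t_0,\vec{y})}-1\big)\,\Pi^\pm(\vec{x}-\vec{y})\:. \]
Since~$\Pi^\pm(\vec{z})$ has size~$|\vec{z}|^{-3}$ near zero, this is unbounded near the diagonal
wherever~$\nabla\Lambda(t_0,\cdot)\ne0$. In~\eqref{hadamard}, such phases are absorbed by~$U$ and~$V$.
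\end{Remark}

\section{The Quasi-Free State}
For completeness we recall the passage from~$P$ to a state, which rests, as in~\cite{FMR}, on Araki's theory.
The CAR algebra over a Hilbert space is generated by elements~$a(u)$, anti-linear in~$u$,
with~$\{a(u),a(v)^*\}=(u|v)$ and~$\{a(u),a(v)\}=0$. For each orthogonal projection~$Q$ it has a pure
quasi-free state with~$\omega(a(u)a(v)^*)=(u|Qv)$; see~\cite{araki}.

\begin{proof}[Proof of Corollary~\ref{corstate}]
Apply this to~$\Hil_m$ and~$Q=\chi^-(\Sig_m)$, and put~$\Psi(g) := a(\tilde{k}_m g^*)$
and~$\Psi^*(f) := a(\tilde{k}_m f)^*$. The first identity in~\eqref{kprop} shows that~$\tilde{k}_m$ has dense range,
so these fields generate the algebra. It also gives the anti-commutation relations and the two-point function.
The latter is of Hadamard form by Theorem~\ref{thmhadamard}.
\end{proof}

\appendix
\section{The Singular Part of the Causal Fundamental Solution} \label{apphadamard}
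We prove Lemma~\ref{lemmaparam} by Hadamard's method~\cite{friedlander, BGP}.
All derivatives act on~$x$, and~$\xi^2 := \xi^j\xi_j$. We have
\[ (\Dir-m)(-i\Pdd) = \Box+A^j\partial_j =: L\:, \qquad A^j := -i(\B-m)\gamma^j . \]
Fix a sign, $+$ for the retarded and~$-$ for the advanced case, and put
\[ R_{-1} := \frac{1}{2\pi}\,\Theta(\pm\xi^0)\,\delta(\xi^2)\:, \qquad
R_n := \frac{1}{2\pi\,n!}\,\Theta(\pm\xi^0)\,\Theta(\xi^2)\,(\xi^2)^n \quad (n\ge0)\:. \]
These distributions satisfy~$\Box R_{-1}=\delta^4(\xi)$ and, for~$n\ge0$, $\partial_jR_n=2\xi_jR_{n-1}$
and~$\Box R_n=4(n+1)R_{n-1}$. With~$T := 4\xi^j\partial_j+2\xi_jA^j$, it follows for every smooth
matrix function~$Y$ that
\beq \label{LYR}
L(YR_n) = (LY)\,R_n+\big((T+4n+4)Y\big)\,R_{n-1} \qquad (n\ge0)\:.
\eeq

Let~$Y_{-1}$ solve~$TY_{-1}=0$ with~$Y_{-1}(y,y)=1$. This is a linear ordinary differential equation
along the segment from~$y$ to~$x$, so~$Y_{-1}$ is smooth and invertible on~$\M\times\M$. Then
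\beq \label{LYR0}
L(Y_{-1}R_{-1}) = \delta^4(\xi)+(LY_{-1})\,R_{-1}\:.
\eeq
Indeed, the remaining term~$(2\partial^jY_{-1}+A^jY_{-1})\,\partial_jR_{-1}$ vanishes for~$\xi\ne0$
because~$TY_{-1}=0$. It has no contribution at~$\xi=0$, since~$\partial_jR_{-1}$ is homogeneous of degree~$-3>-4$.
For~$n\ge0$, the smooth functions
\[ Y_n(x,y) := -\frac14\,Y_{-1}(x,y)\int_0^1\tau^n\,\big(Y_{-1}^{-1}\,LY_{n-1}\big)(y+\tau\xi,y)\,d\tau \]
solve~$(T+4n+4)Y_n=-LY_{n-1}$. By Borel's lemma, there is a smooth function~$v(x,y,\lambda)$
with~$\partial_\lambda^n v|_{\lambda=0}=Y_n$ for all~$n\ge0$. Put~$Y(x,y) := v(x,y,\xi^2)$ and
\[ F^\pm := Y_{-1}R_{-1}+YR_0\:. \]
Note that~$Y_{-1}$ and~$Y$ do not depend on the sign. For every~$N$, Taylor's formula
gives~$F^\pm=\sum_{n=-1}^N Y_nR_n+Z_NR_{N+1}$ with a smooth function~$Z_N$.
By~\eqref{LYR} and~\eqref{LYR0}, the sum telescopes under~$L$, and
\[ S^\pm := LF^\pm-\delta^4(\xi) = (LY_N)\,R_N+L(Z_NR_{N+1})\:. \]
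The right side is of class~$C^{N-2}$. Hence~$S^\pm$ is smooth, and it vanishes for~$\pm\xi^0<0$.
The solution~$Z^\pm$ of~$(\Dir-m)Z^\pm=S^\pm$ with zero data at~$x^0=y^0$ has the same two properties.
By uniqueness of the Green's operators, $\tilde{s}^\wedge_m=-i\Pdd F^+-Z^+$
and~$\tilde{s}^\vee_m=-i\Pdd F^--Z^-$. Up to a smooth kernel, we therefore have
\[ \tilde{k}_m = \frac{1}{4\pi^2 i}\;i\Pdd_x\Big(\sgn(\xi^0)\,\big(Y_{-1}\,\delta(\xi^2)+Y\,\Theta(\xi^2)\big)\Big) . \]
The standard jump relations, valid as~$\varepsilon\searrow0$,
\[ \frac{1}{\sigma_{-\varepsilon}}-\frac{1}{\sigma_\varepsilon}\to2\pi i\,\sgn(\xi^0)\,\delta(\xi^2)\:, \qquad
\log\sigma_{-\varepsilon}-\log\sigma_\varepsilon\to2\pi i\,\sgn(\xi^0)\,\Theta(\xi^2)\:, \]
now give the lemma with~$U=-Y_{-1}/(8\pi^3)$ and~$V=-Y/(8\pi^3)$. \qed

\end{document}
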